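\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\bp}{{\overline{\mathfrak{p}}}}
\newcommand{\bq}{{\overline{\mathfrak{q}}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\len}{\operatorname{length}}

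\begin{document}

\title[The Bianchi eigenvariety at non-ordinary Eisenstein points]{Geometry of the Bianchi eigenvariety around non-ordinary Eisenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a split prime $p$, a Bianchi Eisenstein eigensystem has four $p$-stabilizations. Barrera Salazar and Palacios proved that the eigenvariety is \'etale over weight space at the ordinary one. We treat the other three. We show that they lie on curves, and we control the tangent spaces by Selmer groups of Hecke characters. We obtain smoothness at the non-cuspidal base change points considered by these authors, which answers their question, and singular points where a central $L$-value vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a classical point with reducible Galois representation, the geometry of an eigenvariety is governed by Selmer groups. This principle gives the smoothness of the eigencurve at critical Eisenstein and CM points \cite{BC1,Be}, and it has been used for Hilbert eigenvarieties in \cite{BDS}. These arguments need a dense set of classical points. Bianchi eigenvarieties do not have one, and little is known about them at points of critical slope (see \cite{BW} for cuspidal base change points).

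For non-cuspidal points, Barrera Salazar and Palacios \cite[Thm.~1.4]{BP} proved that the weight map is \'etale at the ordinary $p$-stabilization of an Eisenstein eigensystem. Their proof uses the control theorem, which does not apply to the three other $p$-stabilizations. For these we address two questions left open in \cite[\S4.3]{BP}:
\begin{itemize}
\item whether they define points of the eigenvariety, and
\item what the local rings at these points are.
\end{itemize}

\subsection{Non-ordinary Eisenstein eigensystems}

Fix an imaginary quadratic field $K$ of discriminant $-D$ and a split prime $p=\gp\bp$. As in \cite{BP}, let $\phi=(\phi_1,\phi_2)$ be a pair of Hecke characters with coprime conductors, whose product $\gn$ is prime to $p$. Put $\psi_1=\phi_1^{-1}$ and $\psi_2=N\phi_2^{-1}$. The eigenvalue of $T_v$ is then $\psi_1(v)+\psi_2(v)$. We also view the $\psi_i$ as $p$-adic Galois characters. There are two cases, named after the degree of the Eisenstein class. The last two columns give the Hodge--Tate weights at $(\gp,\bp)$.
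\[
\begin{array}{c|c|c|c}
\text{degree}&\text{infinity type of }\phi&\psi_1&\psi_2\\ \hline
1&[(k+1,0),(-1,\ell)]&(k+1,0)&(0,\ell+1)\\
2&[(k+1,\ell+1),(-1,-1)],\ (k,\ell)\ne(0,0)&(k+1,\ell+1)&(0,0)
\end{array}
\]

Write $k_\gp=k$ and $k_\bp=\ell$. A $p$-stabilization $x$ \emph{chooses} a character $\psi\in\{\psi_1,\psi_2\}$ at each $\gq\mid p$, and has $U_\gq$-eigenvalue $\psi(\gq)$. The slope $h_\gq$ of this eigenvalue is $0$ or $k_\gq+1$, and we call $\gq$ \emph{ordinary} or \emph{critical} accordingly. We say that $x$ is \emph{half-critical} if exactly one prime is critical, and \emph{critical} if both are.

Let $\cE$ and $\cE_c$ be the eigenvarieties of tame level $\mathcal K_1(\gn)$ used in \cite{BP}. They are built from the full and the compactly supported cohomology, and we keep their possibly non-reduced structure.

\begin{theorem}\label{t:exist}
A critical $x$ is a point of both $\cE$ and $\cE_c$, with the same completed local ring. A half-critical $x$ of degree $1$ (resp.\ $2$) is a point of $\cE_c$ (resp.\ $\cE$). Whenever $\cE$ or $\cE_c$ contains a non-ordinary $x$, it is Cohen--Macaulay of dimension one at $x$.
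\end{theorem}

Weight space has dimension two, so the weight map is \'etale only at the ordinary $p$-stabilization. At the others, the natural question is smoothness.

\subsection{Results about the local rings}

Let $\epsilon$ be the cyclotomic character. A pair $\phi$ of degree $1$ is \emph{exceptional} if $\psi_1/\psi_2$ restricts to $\epsilon^{\pm1}$ on the decomposition group of a prime dividing $DN(\gn)$. Comparing absolute values shows that this can only happen when $|k-\ell|=2$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\phi$ be of degree $1$ and not exceptional.
\begin{enumerate}
\item Let $x$ be critical, and put $r=\dim H^1_f(K,\psi_1/\psi_2)+\dim H^1_f(K,\psi_2/\psi_1)$. The tangent space satisfies
\[ r\le \dim T_x\cE=\dim T_x\cE_c\le r+1 .\]
If $|k-\ell|\neq1$, or more generally if $L(\psi_1/\psi_2,0)L(\psi_2/\psi_1,0)\ne0$, then $r=0$ and both eigenvarieties are smooth curves at $x$.
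\item Let $x$ be half-critical. It chooses the same character $\psi$ at both primes; let $\psi'$ be the other one. Then $\cE_c$ is a local complete intersection at $x$, and
\[ \dim T_x\cE_c=1+\dim H^1_f(K,\psi'/\psi).\]
Moreover, the following are equivalent: $\cE_c$ is singular at $x$; $x$ is a point of $\cE$; $L(\psi'/\psi,0)=0$. They can hold only if $|k-\ell|=1$.
\end{enumerate}
\end{theorem}

There is no hypothesis on residual representations or on the non-vanishing of $p$-adic $L$-values. Non-cuspidal base change forms have degree $1$ and $k=\ell$, so we obtain:

\begin{corollary}
Let $\cF$ be the base change of a theta series, as in \cite[Cor.~1.5]{BP}. Then $\cE$ and $\cE_c$ are smooth curves at the point $x_\beta$ given by $\cF^{\beta\beta}$. The forms $\cF^{\alpha\beta}$ and $\cF^{\beta\alpha}$ give smooth points of $\cE_c$, and do not give points of $\cE$.
\end{corollary}

Thus the base change of the Coleman family is the only family through $x_\beta$, classical or not. This answers \cite[Question 4.8]{BP} in the negative. In general, however, smoothness fails.

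\begin{corollary}
For $K=\Q(\sqrt{-7})$, $\gn=(\sqrt{-7})$ and every split $p$, the eigenvariety $\cE_c$ is singular at a classical Eisenstein point of weight $(1,0)$.
\end{corollary}

Indeed, let $\varphi$ be the Hecke character of $X_0(49)$, and take $\psi=\psi_1=\varphi^2$, which has conductor $1$, and $\psi_2=\overline\varphi$. Then $L(\psi_2/\psi_1,0)=L(\overline\varphi^3,2)$ is a central value with root number $-1$.

\begin{theorem}\label{t:two}
Fix $\gn$. For all $(k,\ell)$ outside a set of density zero, the following holds for every $\phi$ of degree $2$ and weight $(k,\ell)$. Both eigenvarieties are smooth at the critical point. The half-critical points are smooth points of $\cE$ and do not lie on $\cE_c$.
\end{theorem}

\begin{remark}
For exceptional $\phi$, and for the weights left out in Theorem \ref{t:two}, we prove only Theorem \ref{t:exist} and the criteria of Propositions \ref{p:crit} and \ref{p:half}. When $r>0$ we do not decide between the two values in Theorem \ref{t:main}(1).
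\end{remark}

\subsection{Method and earlier work}

Our use of reducibility ideals follows Bella\"iche and Chenevier \cite{BC1,BC2}. It requires a pseudocharacter on the whole Hecke algebra, nilpotents included, with control at $p$. We obtain it from the middle degree cohomology of $U(2,2)$. This is a form of the degree shifting of \cite{ACC}, which McDonald \cite{Mc} carried out for eigenvarieties under hypotheses on the residual representation. We avoid such hypotheses by the vanishing theorem of A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW}, and like them we use the interior cohomology of the Siegel stratum. The separation of the two blocks by twisting is a variant of \cite[\S V.3]{Sc}.

For the singular points we combine Harder's constant term formula \cite{Har,Ber}, Rubin's main conjecture and the Wiles--Lenstra criterion. This criterion was applied to Eisenstein ideals in a similar way in \cite{BK,WWE}.

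\section{Overconvergent cohomology of the Bianchi threefold}

\subsection{Notations}
Let $L/\Q_p$ be a finite extension, enlarged when necessary. Uniformizers correspond to geometric Frobenius elements, and $\epsilon$ has Hodge--Tate weight $-1$. Let $S$ be the set of primes of $K$ dividing $pDN(\gn)$. Let $G_S$ be the Galois group of the maximal extension unramified outside $S$, and $G_v$ a decomposition group at $v$. The superscript $c$ denotes conjugation by complex conjugation, and $\rho^*=\rho^{c,\vee}\epsilon^{-3}$.

From now on $x$ is non-ordinary. The completed local ring of weight space at $(k,\ell)$ is $\Lambda=L[[t_\gp,t_\bp]]$, with universal character $\lambda_\gq(a)=a^{k_\gq}\exp(t_\gq\log a)$ on $\cO_\gq^\times$. Put
\[\Lambda_x=\Lambda/(t_\gq:\gq\text{ critical}).\]

The unit group and the class group of $K$ are finite. So a deformation of a global character is the same as a deformation of its restriction to $\cO_\gp^\times\times\cO_\bp^\times$. Let $\Psi_i:G_S\to\Lambda^\times$ be the deformation of $\psi_i$ such that $\Psi_i/\psi_i$ is trivial on $\cO_\gq^\times$ if $\psi_i$ is chosen at $\gq$, and is $\exp(-t_\gq\log)$ there otherwise. The \emph{Eisenstein homomorphism}, from the abstract Hecke algebra over $\Lambda$ to $\Lambda_x$, is
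\[T_v\mapsto\Psi_1(v)+\Psi_2(v),\quad N(v)T_{v,v}\mapsto\Psi_1\Psi_2(v),\quad U_\gq\mapsto\psi_i(\gq)\cdot(\Psi_i/\psi_i)(\Frob_\gq),\]
where $\psi_i$ is chosen at $\gq$. We write $J$ for its kernel, and for the images of this kernel in Hecke algebras. If $x$ is critical, $J$ is the maximal ideal.

\subsection{Overconvergent modules}
Let $G$ be $\mathrm{Res}_{K/\Q}\GL_2$ or the quasi-split group $U(2,2)$ attached to $K$. Then $G(\Q_p)$ is $\GL_2(\Q_p)^2$ or $\GL_4(\Q_p)$. Let $I$ be the upper triangular Iwahori subgroup, $N_0\subset I$ the upper unipotent subgroup, and $B^-$ the lower triangular Borel subgroup.

Let $\lambda$ be a character of the diagonal torus of $I$, with values in an affinoid algebra. Let $\cD_\lambda$ be the module of locally analytic distributions on $N_0=I/(I\cap B^-)$. It has a left action of $I$, in which $N_0$ acts by translations and $I\cap B^-$ acts on the Dirac mass $\delta_1$ by $\lambda$. A matrix $\tau=\diag(p^{a_1},p^{a_2},\dots)$ with $a_1\ge a_2\ge\cdots$ acts by $\delta_u\mapsto\delta_{\tau u\tau^{-1}}$, and defines the operator
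\[(U_\tau f)(g)=\sum_{u\in N_0/\tau N_0\tau^{-1}}u\tau f(gu\tau).\]

Slope decompositions are taken for $U_{\tau_0}$, where $\tau_0$ has strictly decreasing exponents. We use the standard theory of \cite{Han,Ur}, which applies also to compact supports and to Borel--Serre strata. Locally on weight space, the slope $\le h$ cohomology is computed by a perfect complex that commutes with base change. It is classical at algebraic weights that are regular enough compared with $h$.

For the Bianchi threefold $Y$ of level $\mathcal K_1(\gn,p)$, the weight at $\gq$ is $\diag(a,d)\mapsto\lambda_\gq(d)$, and $U_\gq$ comes from $\diag(p,1)$. (The right actions of \cite{BP} are turned into these conventions by an automorphism of $\GL_2$.) We write
\[H^i,\qquad H^i_c,\qquad H^i_\partial,\qquad H^i_!=\mathrm{Im}(H^i_c\to H^i)\]
for the finite slope cohomology over a neighbourhood of $(k,\ell)$, localized and completed at $x$. These are finite $\Lambda$-modules. Let $\T$, $\T_c$, $\T_!$ be the Hecke algebras acting faithfully on $H^\bullet$, $H^\bullet_c$, $H^\bullet_!$. The first two are the completed local rings of $\cE$ and $\cE_c$ at $x$, or are zero if $x$ is not a point.

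For all the coefficients we use, strong approximation gives $T_v^2=(1+N(v))^2T_{v,v}$ on cohomology of degree $0$ and on compactly supported cohomology of degree $3$. Since $\psi_1/\psi_2\ne\epsilon^{\pm1}$, these groups vanish at $x$. Consequently:
\begin{equation}\label{e:onto}
\text{at $x$, a surjection of coefficients induces a surjection on }H^2_c.
\end{equation}

\subsection{Boundary strata}
Let $P=MN$ be a rational parabolic subgroup of $G$ with $N$ abelian. Its Borel--Serre stratum $X_P$ is a union of torus bundles over locally symmetric spaces for $M$. In the limit over tame levels, the cohomology of $X_P$ is induced from a representation of $P(\A_f^p)$ that is trivial on $N(\A_f^p)$ (see \cite[\S\S3--4]{NT}).

At $p$, the stratum is a disjoint union of pieces $X_{P,w}$, for Weyl representatives $w$ of $P(\Q_p)\backslash G(\Q_p)/I$. When working on $X_{P,w}$ we write $P$ for $w^{-1}P(\Q_p)w$, which need not be upper triangular. Then $N_I=N\cap I$ is the product of $N^+=N\cap N_0$ and $N^-=N_I\cap B^-$. The fundamental group of a fibre has $p$-adic completion $N_I$, so the cohomology of the fibre is the Koszul cohomology $H^\bullet(N_I,-)$.

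\begin{lemma}\label{l:strata}
\begin{enumerate}
\item The full, compactly supported and interior cohomology of $X_P$ have Hecke-stable filtrations whose graded pieces are those of the $X_{P,w}$. On such a piece, $U_\tau$ acts as the Hecke operator of $\tau$ for the group $P$.
\item Let $\cF_m\subset\cD_\lambda$ be the annihilator of the functions vanishing to order $m+1$ along $N_0\cap P$. If $m\ge h$, then $\cF_m$ and $\cD_\lambda$ have the same slope $\le h$ cohomology on $X_{P,w}$.
\item For a Fr\'echet space $E$, the cohomology of $N^+$ acting by translations on $\cD(N^+)\widehat\otimes E$ is $E$, placed in degree $\dim N^+$. If $\tau$ acts on $E$, its Hecke action on this cohomology is the given action.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $wu\tau$ of the flag variety lies in the Schubert cell of $w$. Its reduction modulo $p$ lies in the closure of that cell, so $U_\tau$ is triangular for the Bruhat order. Write $u=u_1u_2$, with $u_1\in P$ and $u_2$ in the opposite unipotent radical. By the Iwahori factorization, $u\tau\in PI$ if and only if $u_2\in\tau N_0\tau^{-1}$. So the diagonal term is the sum over $(N_0\cap P)/\tau(N_0\cap P)\tau^{-1}$.

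(2) Conjugation by $\tau_0$ multiplies each coordinate normal to $N_0\cap P$ by a positive power of $p$. On functions of fixed radius of analyticity that vanish to order $m+1$, the norm of $\tau_0^j$ is therefore $O(p^{-j(m+1)})$. Hence the cohomology of $\cD_\lambda/\cF_m$ has only slopes $\ge m+1$.

(3) By the Amice transform, $\cD(N^+)$ is the ring of functions on an open polydisc, and the complex is the Koszul complex of the coordinates. Its cohomology is the module of coinvariants, in top degree. In that degree corestriction is the natural map on coinvariants.
\end{proof}

\subsection{Boundary cohomology}

\begin{proposition}\label{p:bdry}
If $x$ is critical of degree $1$, then $H^\bullet_\partial=0$. Otherwise $H^\bullet_\partial$ is concentrated in the degree of $\phi$, where it is $\Lambda_x$ with the Eisenstein action.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:strata} to the Borel subgroup. The complex of a fibre is a tensor product of local complexes, one for each $\gq\mid p$.

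If $w=1$ at $\gq$, the local complex is $\Lambda[-1]$, and $\diag(p,1)$ acts trivially on it. If $w$ is the non-trivial element $w_0$, then $\cF_m$ has basis $E_{12}^j\delta_1$, for $0\le j\le m$, and
\[E_{21}E_{12}^j\delta_1=j(k_\gq+t_\gq+1-j)E_{12}^{j-1}\delta_1.\]
Here $N^-$ acts unipotently, so we may use Lie algebra cohomology. Under the torus, the local complex splits into a term of slope $m+1$, which we discard, and
\[C_0=\Lambda[0],\qquad C_j=[\Lambda\xrightarrow{\ k_\gq+t_\gq+1-j\ }\Lambda]\ \text{ in degrees }0,1\quad(1\le j\le m).\]
The matrix $\diag(p,1)$ acts on $C_j$ by $p^j$.

Sections over the finite base decompose according to $p$-adic Hecke characters of the torus. Those contributing at $x$ deform $(\psi_a\epsilon,\psi_b)$, where $\{a,b\}=\{1,2\}$. Their induced representations have $\mathcal K_1(\gn)$-invariants of rank one \cite[\S2.2]{BP}. Comparing characters on $\cO_\gq^\times$ gives the possibilities at $\gq$:
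\[
\begin{array}{c|c|c|c}
\text{local complex}&\text{weight of }\psi_b&U_\gq&\text{slope}\\ \hline
\Lambda[-1]\ \ (w=1)&k_\gq+1&\psi_a(\gq)&0\\
C_0=\Lambda[0]&0&\psi_b(\gq)&0\\
C_{k_\gq+1}\simeq(\Lambda/t_\gq)[-1]&k_\gq+1&\psi_b(\gq)&k_\gq+1
\end{array}
\]
In each row the deformation of the chosen character is constant on $\cO_\gq^\times$, so the Hecke action is the Eisenstein one. The character $\psi_b$ must have positive weight at every critical prime. This is impossible if $x$ is critical of degree $1$. In the other cases it determines $b$, and we take the tensor product of the two local complexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Take distinct large integers $k',\ell'$ that are $p$-adically close to $k,\ell$. The small slope cohomology of weight $(k',\ell')$ is classical. It has no cuspidal part, so its $U_\gp$-slopes are $0$ or $k'+1$, and its $U_\bp$-slopes are $0$ or $\ell'+1$. Slopes are constant near $x$, so no point near $x$ has such a weight. Hence $H^\bullet$ and $H^\bullet_c$ are torsion $\Lambda$-modules.

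In weight $(k,\ell)$, the cohomology at $x$ lies in degrees $1$ and $2$. Each minimal complex is therefore of the form $\Lambda^a\to\Lambda^b$, in these degrees. Its cohomology is torsion, so $a=b$ and the map is injective. Thus only $H^2$ and $H^2_c$ can be non-zero, and they are Cohen--Macaulay of dimension one when non-zero. The same holds for $\T$ and $\T_c$, which embed in powers of these modules.

Proposition \ref{p:bdry} now gives exact sequences
\begin{align}
&0\to\Lambda_x\to H^2_c\to H^2\to0&&\text{($x$ half-critical of degree 1)},\label{e:one}\\
&0\to H^2_c\to H^2\to\Lambda_x\to0&&\text{($x$ of degree 2)}.\label{e:two}
\end{align}
They settle the half-critical cases. If $x$ is critical of degree $2$, then $\Lambda_x=L$. As $H^2$ has no non-zero submodule of finite length, an operator killing $H^2_c$ kills $H^2$. So $\T=\T_c=\T_!\neq0$. If $x$ is critical of degree $1$, then $H^2_c=H^2$. By \eqref{e:onto} this module surjects onto the classical group, which is non-zero by \cite[Thm.~1.3]{BP}.
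\end{proof}

\section{Transfer to \texorpdfstring{$U(2,2)$}{U(2,2)}}

Throughout this section we assume $H^2_!\ne0$. We fix a prime $\gq\mid p$, an integer $n$ that is large compared with $k$ and $\ell$, and a Dirichlet character $\eta$ of conductor prime to $S$. We view $\eta$ as a Galois character of $K$.

\subsection{The Siegel stratum}
Let $\tilde X$ be the locally symmetric space of $U(2,2)$, with Iwahori level at $p$. It has complex dimension $4$. We take a small principal level at the primes other than $p$ that divide $DN(\gn)\mathrm{cond}(\eta)$, and hyperspecial level elsewhere.

Let $P=MN$ be the stabilizer of an isotropic plane. The action on this plane identifies $M$ with $\mathrm{Res}_{K/\Q}\GL_2$. Identify $U(2,2)(\Q_p)$ with $\GL_4(K_\gq)$, ordering the basis so that the plane is spanned by the \emph{first and fourth} vectors. Then $(g_\gq,g_\bq)\in M(\Q_p)$ acts on this plane by $g_\gq$, and on the span of the other two vectors by $w_0\,{}^tg_\bq^{-1}w_0^{-1}$.

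Let $\tau_i=\diag(p,\dots,p,1,\dots,1)$, with $i$ entries $p$, and put $F_i=U_{\tau_i}/U_{\tau_{i-1}}$. For a weight $\lambda=(\lambda_1,\dots,\lambda_4)$ put $\kappa_i=\lambda_i'(1)+i-1$.

\begin{proposition}\label{p:transfer}
There is an eigensystem $\tilde x$ of integral weight such that $H^2_!$ is a subquotient of $H^4(\partial\tilde X,\cD_\lambda)_{\tilde x}$. Here $\lambda$ is the universal four-variable weight, and the subscript denotes completion. On this subquotient:
\begin{enumerate}
\item $(\kappa_1,\dots,\kappa_4)=(-n,\ n+2-k_\bq-t_\bq,\ n+3,\ k_\gq+t_\gq+1-n)$;
\item the $F_i$ lie in $\T_!$ and have slopes $(h_\gq,h_\bq,-h_\bq,-h_\gq)$, and $F_1=\eta(\gq)U_\gq$;
\item away from $p$, the Bernstein centres act through parabolic induction, which on parameters is $\rho\mapsto\rho\eta\epsilon^n\oplus(\rho\eta\epsilon^n)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The natural map $H^4_c(X_P)\to H^4(X_P)$ factors through $H^4(\partial\tilde X)$. By Lemma \ref{l:strata}, it suffices to find $H^2_!$ in the interior cohomology of the identity piece of $X_P$, with coefficients in $\cF_m$ for large $m$. On this piece $N^+$ has root vectors $E_{12},E_{13}$, and $N^-$ has root vectors $E_{42},E_{43}$. The directions normal to $N_0\cap P$ are $E_{24},E_{34}$.

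Let $z\in M(\Q)$ be the scalar $1+p^2$. It acts on $N$ by $\alpha=(1+p^2)^2$. Put $N_M=N_0\cap M$. The module $\cF_j/\cF_{j-1}$ consists of the distributions on $N^+N_M$ with values in $W_j$, the $j$-th symmetric power of the normal space twisted by $\lambda$. The group $N^-$ acts trivially on $W_j$, and $z$ acts on it by $\lambda(z)\alpha^{-j}$.

By Lemma \ref{l:strata}(3), the $N^+$-cohomology of $\cF_j/\cF_{j-1}$ is $\cD(N_M)\otimes W_j$, in degree $2$. The group $N^-$ acts trivially on it, because $N_M$ normalizes $N_I$ and $N^+$. Therefore $H^b(N_I,\cF_j/\cF_{j-1})$ vanishes for $b<2$, and $z$ acts on it by $\lambda(z)\alpha^{-j-b}$. Distinct scalars of this form differ by units. The scalar $\lambda(z)\alpha^{-2}$ occurs only for $(j,b)=(0,2)$. So its generalized eigenspace in $H^\bullet(N_I,\cF_m)$ is the direct summand
\[H^2(N_I,\cF_0)=\cD(N_M).\]

We determine the action of $I\cap M$ on this summand. The group $N_M$ acts by translations. By Poincar\'e duality the summand is $H_2(N_I,\cF_0)\otimes(\det N_I)^{-1}$, and its Dirac mass at $1$ comes from $H_2(N^-,\langle\delta_1\rangle)$. So $I\cap M\cap B^-$ acts on that Dirac mass by
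\[\mu=\lambda\cdot(\det N^+)^{-1}=\lambda+(-2,1,1,0).\]
Dirac masses span a dense subspace, so the summand is the module $\cD_\mu$ for $M$. By Lemma \ref{l:strata}(3), the Hecke action of $\tau$ on it is the standard one.

The prime-to-$p$ part of $z$ acts on the cohomology of the piece and commutes with the Hecke operators. On the Leray spectral sequence it acts through the above action on the fibres. Hence $H^2(Y',\cD_\mu)$ is a Hecke-stable direct summand of $H^4$ of the piece, where $Y'$ is a Bianchi threefold of deeper tame level. The same holds with compact supports, and so for interior cohomology.

Now specialize $\mu$ to the weights of $Y$ twisted by $(N\circ\det)^{-n-2}$. Multiplication by $(\eta\epsilon^{n+2})\circ\det$ embeds the cohomology of $Y$ in that of $Y'$ as a direct summand. By \eqref{e:onto}, specialization is surjective on interior cohomology at the twist of $x$. This gives the subquotient, and (1) follows from the formula for $\mu$.

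Viewed in $M$, the matrices $\tau_1,\dots,\tau_4$ give $U_\gq$, $U_\gq U_\bq$, $U_\gq$, $1$, up to central elements in the last three cases. Central elements act with slope zero, through the algebra generated over $\Lambda$ by the $T_{v,v}$. This proves (2). Finally, in the Tate normalization, unnormalized induction from $P$ sends a parameter $\rho$ to $\rho\epsilon^{-2}\oplus\rho^{c,\vee}\epsilon^{-1}$. This proves (3).
\end{proof}

\subsection{A family with dense classical points}

\begin{theorem}[{\cite[\S2.2]{AHTW}}]\label{t:AHTW}
Let $q\ne p$ split in $K$. Let $\Delta=\prod_{i\ne j}(X_i/X_j-q)$ in the spherical Hecke algebra of $\GL_4(\Q_q)$, where the $X_i$ are the Satake parameters. There are integers $A,B\ge1$ such that $A\Delta^B$ kills the cohomology of $U(2,2)$ with coefficients $\Z/p^m$ in degrees $<4$, and its compactly supported cohomology in degrees $>4$. This holds for all $m$ and all sufficiently small levels that are hyperspecial at $q$.
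\end{theorem}

The theorem is stated there for the Shimura varieties of the similitude group. Our spaces are unions of connected components of these.

\begin{proposition}\label{p:family}
The point $\tilde x$ lies on a reduced affinoid $\cX$, finite and torsion-free over a neighbourhood of its weight, with the following properties.
\begin{enumerate}
\item The formulas of Proposition \ref{p:transfer} define a local homomorphism $\cO_{\cX,\tilde x}\to\T_!$.
\item There is a continuous four-dimensional pseudocharacter $\tilde\Theta=\tilde\Theta^*$ with values in $\cO(\cX)$. Outside $S$ and $\mathrm{cond}(\eta)$ it is unramified and matches the Satake parameters.
\item There is a Zariski dense set $Z\subset\cX$, accumulating at all points of integral weight, on which $\tilde\Theta$ is crystalline at $\gq$ with weights $\kappa_1<\dots<\kappa_4$ and Frobenius eigenvalues $p^{\kappa_i}F_i$. The gaps between the weights may be taken as large as we wish.
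\end{enumerate}
\end{proposition}

\begin{proof}
The characters $(\psi_1/\psi_2)\epsilon^{\pm1}$ have infinite order. By Chebotarev there is a good split prime $q$ at which neither block of $\tilde x$ has a ratio of eigenvalues equal to $q$. Since $n$ is large, ratios between the blocks have the wrong absolute value. So $\Delta(\tilde x)\ne0$.

By Hochschild--Serre (in its homological form for compact supports), Theorem \ref{t:AHTW} extends to all finite $I$-modules of $p$-power order, with $(A\Delta^B)^4$ in place of $A\Delta^B$. It then extends to profinite ones, such as the unit balls of the Banach spaces of distributions. Thus, in the weight of $\tilde x$, the cohomology at $\tilde x$ lies in degrees $\ge4$, and the compactly supported cohomology in degrees $\le4$. The minimal complexes over weight space lie in the same ranges. So $H^4(\tilde X,\cD_\lambda)_{\tilde x}$ is torsion-free and surjects onto $H^4(\partial\tilde X,\cD_\lambda)_{\tilde x}$.

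Spread it out to a torsion-free direct summand $\tilde H$ of $H^4(\tilde X,\cD_\lambda)^{\le h}$ over a small polydisc, on which the $F_i$ have constant slopes. Let $\cO(\cX)$ be the algebra generated on $\tilde H$ by the $U_\tau$ and the spherical operators. Then (1) holds.

Let $Z$ consist of the points of integral weight for which the six differences $\kappa_j-\kappa_i$, $i<j$, are large and distinct, and near whose weight all cohomology groups are locally free. It has the required density because $\cX$ is finite and torsion-free. At these weights the fibre of $\tilde H$ is classical. In regular weight, classical cohomology is a direct sum of representations induced from cuspidal cohomology of Levi subgroups \cite[Thm.~19]{Fr}. The Siegel Levi does not occur, because its weights are not parallel.

Only characters and cohomological cuspidal representations of $U(1,1)$ and $U(2,2)$ remain. They have Galois representations with the expected Hodge--Tate weights, compatible with the local correspondence at all unramified and all split primes, including $p$ \cite[Thm.~2.3.3]{ACC}. So each $z\in Z$ has a representation $r_z\simeq r_z^*$ which is semistable at $\gq$, with the weights and eigenvalues in (3). The valuations of these eigenvalues are far apart, so $r_z$ is crystalline.

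On each induced summand the Bernstein centres act by scalars. This applies to the symmetric functions of the $p^{\kappa_i}F_i$, so each $F_i$ satisfies a polynomial with simple roots. Hence $\cO(\cX)$ acts semisimply on a dense set of fibres of the torsion-free module $\tilde H$, and is therefore reduced. The traces of the $r_z$ interpolate by \cite[Prop.~7.1.1]{Ch}, which gives (2).
\end{proof}

The algebra $\T_!$ also contains $T_v$ for the primes $v\in S$ not dividing $p\gn$. The next lemma includes these.

\begin{lemma}\label{l:bad}
Let $v\nmid p\gn\,\mathrm{cond}(\eta)$, and let $\sigma$ lie in the Weil group at $v$. Let $a_\sigma\in\T_!$ be $\epsilon^n(\sigma)$ times the trace of $\sigma$ on the unramified parameter with polynomial $X^2-T_vX+N(v)T_{v,v}$. Then $\tilde\Theta(\sigma)$ acts on $H^2_!$ as $\eta(\sigma)a_\sigma+\eta(\sigma)^{-1}b_\sigma$, for an operator $b_\sigma$ independent of $\eta$.
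\end{lemma}

\begin{proof}
Let $q$ be the prime below $v$. If $q$ is not split, we work in the Bernstein block of the unramified principal series, which contains our subquotient. The trace of $\sigma$ on the four-dimensional parameter is an element of the Bernstein centre. By Proposition \ref{p:transfer}(3) it acts on $H^2_!$ as stated. By density, it is enough to compare it with $\mathrm{tr}\,r_z(\sigma)$ on the classical fibres. The case not covered by \cite[Thm.~2.3.3]{ACC} is that of a cuspidal $\pi$ on $U(1,1)$ or $U(2,2)$, with $q\mid D$.

The Galois representation of $\pi$ is constructed there from a weak base change $\Pi$ to a general linear group over $K$. At $v$ it matches $\Pi_v$ up to semisimplification \cite{CH}. So we must compare $\pi_q$ with $\Pi_v$.

The doubling $\gamma$-factors of $\pi$ are multiplicative in parabolic induction and satisfy the global functional equation \cite{LR}. Hence the product of the ratios $\gamma(s,\pi_{q'})/\gamma(s,\Pi_{q'})$, over the bad places $q'\le\infty$, is constant. At a finite place the divisor is a finite combination of progressions of step $2\pi i/\log q'$. Progressions for different primes meet at most once, and the archimedean divisor lies in a horizontal strip. So the ratio at $q$ has trivial divisor.

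In the variable $q^s$, each of the two $\gamma$-factors has divisor $\sum_a([a]-[qa])$, where $a$ runs over the Frobenius values of the unramified characters in the semisimple parameter. This divisor determines the multiset of the $a$. The parameter of $\pi_q$ is a sum of unramified characters and both parameters have the same dimension, so they agree.
\end{proof}

\section{Pseudocharacters and Selmer groups}

\subsection{The pseudocharacter on the Hecke algebra}
We use three results of \cite{BC2}. Consider a pseudocharacter over a henselian local ring $A$, lifting a sum of distinct characters $\xi_i$. Let $\sigma_0$ be an element on which the $\xi_i$ take distinct values. Let $R$ be the quotient of the group algebra by the kernel of the pseudocharacter, let $e_i\in R$ be the spectral idempotents of $\sigma_0$, and put $A_{ij}=e_iRe_j$. Then $A_{ii}=A$.

\begin{itemize}
\item[(P1)] \cite[Prop.~1.5.1]{BC2} The \emph{reducibility ideal} $\sum_{j\ne i}A_{ij}A_{ji}$ is the smallest ideal modulo which a character lifting $\xi_i$ splits off.
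\item[(P2)] \cite[Thm.~1.5.5]{BC2} The map $f\mapsto(g\mapsto\xi_j(g)^{-1}f(e_ige_j))$ embeds $\mathrm{Hom}_A(A_{ij}/\sum_{m\ne i,j}A_{im}A_{mj},L)$ in $H^1(\xi_i/\xi_j)$.
\end{itemize}

Over a local ring of a reduced rigid space, $R$ is a finite module and these cocycles are continuous \cite[Thm.~1.4.4, Prop.~1.5.10]{BC2}. Both properties pass to specializations and summands of the pseudocharacter, which covers every case below.

Take $\eta=1$. At $\tilde x$, the pseudocharacter $\tilde\Theta$ is the sum of the four crystalline characters $\psi_i\epsilon^n$ and $(\psi_i\epsilon^n)^*$. Their weights at $\gq$ are distinct, and $\kappa_1(\tilde x)$ is the smallest. So by Proposition \ref{p:family}, $(\cX,\tilde\Theta,\kappa_i,F_1,Z\cup\{\tilde x\})$ is a weakly refined family in the sense of \cite[\S4.2]{BC2}, and the third result applies to it.

\begin{itemize}
\item[(P3)] \cite[Thms.~4.3.2, 4.3.4]{BC2} Let $\xi$ be the constituent at $\tilde x$ with crystalline eigenvalue $p^{\kappa_1}F_1$, and let $\kappa_m(\tilde x)$ be its weight. Suppose that a lift $\Xi$ of $\xi$ splits off over an Artinian quotient $A$ of $\cO_{\cX,\tilde x}$. Then $D_{\rm cris}(\Xi\cdot(\lambda_1\circ\epsilon))^{\varphi=F_1}$ is free of rank one over $A$, and $\kappa_m-\kappa_1$ is constant in $A$.
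\end{itemize}

\begin{theorem}\label{t:galois}
Suppose $H^2_!\ne0$. There is a continuous pseudocharacter $\Theta:G_S\to\T_!$ lifting $\psi_1+\psi_2$, with the following properties.
\begin{enumerate}
\item For every $v\nmid p\gn$, any Frobenius element at $v$ has characteristic polynomial $X^2-T_vX+N(v)T_{v,v}$.
\item The reducibility ideal of $\Theta$ is $J$.
\item Suppose $\gq$ is ordinary, and take $\sigma_0\in G_\gq$. Let $j$ index the chosen character. Then $e_i\sigma e_j=0$ for $\sigma\in G_\gq$ and $i\ne j$. This holds both for $\Theta$ and for $\tilde\Theta$ over $\cO_{\cX,\tilde x}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_\eta$ be the image of $\eta^{-1}\tilde\Theta$ in $\T_!$. By Lemma \ref{l:bad},
\begin{equation}\label{e:twist}
\Phi_\eta(\sigma)=a_\sigma+\eta(\sigma)^{-2}b_\sigma .
\end{equation}
For a prime $q\equiv1\pmod4$ outside $S$, take $\eta$ of order $4$ and conductor $q$, and put $\theta_q=\eta^2$. On the open and closed set $\{\theta_q=-1\}$ of $G_{S\cup\{q\}}$, the continuous function $a_q=(\Phi_1+\Phi_\eta)/2$ takes the value $a_\sigma$ at each Frobenius element $\sigma$. By Chebotarev, $a_q=a_{q'}$ on $\{\theta_q=\theta_{q'}=-1\}$.

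Let two elements of $\{\theta_q=-1\}$ have the same image in $G_S$. They have lifts to $G_{S\cup\{q,q'\}}$ on which $\theta_{q'}=-1$, and which differ by an element of the closed normal subgroup generated by inertia above $q$. The function $a_{q'}$ agrees on these lifts, hence so does $a_q$. Thus the $a_q$ descend to a single continuous function $a$ on $G_S$.

Put $b=\Phi_1-a$. Every split $v\notin S$ has $\theta_q(v)=-1$ for some $q$. So Chebotarev gives $\Phi_\eta=a+\eta^{-2}b$ for all $\eta$. In particular $(g,u)\mapsto a(g)+ub(g)$ is a pseudocharacter of $G_S\times\{\pm1\}$. Cutting by the two central idempotents shows that $a$ and $b$ are pseudocharacters of dimension two \cite[Lemma 1.2.5]{BC2}. Put $\Theta=\epsilon^{-n}a$.

(1) Compare with \eqref{e:twist}, for $\eta=1$ and for an $\eta$ with $\eta(v)^4\ne1$. We get $a(\sigma)=a_\sigma$ when $\sigma$ is a Frobenius element at $v$ or its square. This proves (1), and shows that $\Theta$ does not depend on $\gq$ or $n$.

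(2) Modulo $J$ we have $\Theta=\Psi_1+\Psi_2$. Conversely, let $A$ be an Artinian quotient of $\T_!$ over which $\Theta=\Xi_1+\Xi_2$, with $\Xi_i$ lifting $\psi_i$. We must show that $JA=0$.

Fix $\gq$, and let $\psi_j$ be chosen there. The character $\Xi_j\epsilon^n$ splits off from $\tilde\Theta$ over $A$. By (P3) and Proposition \ref{p:transfer}, $\Xi_j$ is crystalline at $\gq$ with eigenvalue $U_\gq$. So $\Xi_j/\psi_j$ is unramified at $\gq$, and $U_\gq=\psi_j(\gq)(\Xi_j/\psi_j)(\Frob_\gq)$. If $\gq$ is critical, then $m=4$ in (P3), and so $t_\gq=0$ in $A$.

By (1), $\epsilon\Xi_1\Xi_2$ is the central character, which is $\lambda_\gq^{-1}$ on $\cO_\gq^\times$. Hence both $\Xi_i$ agree with $\Psi_i$ on $\cO_\gq^\times$. This holds for both primes $\gq$, so $\Xi_i=\Psi_i$ and $JA=0$.

(3) Here $F_1$ has slope zero. For $z\in Z$, weak admissibility shows that the eigenline of $p^{\kappa_1}F_1$ comes from a $G_\gq$-stable line in $r_z$. The character on this line is the specialization of the character $\delta$ with $\delta(p)=F_1$ and $\delta|_{\Z_p^\times}=\lambda_1^{-1}$. At $\tilde x$ we have $\delta=\psi_j\epsilon^n$. So for $z$ near $\tilde x$ the line is the image of $e_j$. By density $\tilde\Theta(ge_i\sigma e_j)=0$ for all $g$, that is, $e_i\sigma e_j=0$. Since $b(ge_j)=0$ for all $g$, the same holds for $a$, and so for $\Theta$.
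\end{proof}

\subsection{Selmer groups}
For a character $\xi$ of $G_S$, put $h^1(\xi)=\dim H^1(G_S,\xi)$ and
\[\Sel_\gq(\xi)=\ker\big(H^1(G_S,\xi)\to H^1(G_\gq,\xi)\big).\]
If $\xi|_{G_\gq}\ne1,\epsilon$, the local group is a line, and so
\begin{equation}\label{e:h1}
h^1(\xi)\le1+\dim\Sel_\gq(\xi).
\end{equation}
Comparing weights and absolute values shows that $(\psi_1/\psi_2)^{\pm1}$ satisfy this local condition at both primes above $p$.

Call $\xi$ \emph{$\gq$-regular} if $\xi|_{G_\gq}\ne1$ and $\Sel_\gq(\xi)=0$. When $\xi|_{G_\gq}\ne1$, the group $\Sel_\gq(\xi)$ is $H^1$ of the mapping fibre of $R\Gamma(G_S,\xi)\to R\Gamma(G_\gq,\xi)$. This complex is perfect in families, so $\gq$-regularity is a Zariski open condition.

\begin{lemma}\label{l:kato}
Let $\xi$ be algebraic, of weight $\ge0$ at $\gq$ and $<0$ at $\bq$. Suppose $\xi|_{G_\gq}\ne1$, and $\xi|_{G_v}\ne\epsilon$ for all $v\in S$. Then $\Sel_\gq(\xi)=H^1_f(K,\xi)$. This group vanishes if $L(\xi,0)\ne0$, which is automatic unless the weights sum to $-1$.
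\end{lemma}

\begin{proof}
By the local dimension formulas, $H^1_f$ is zero at $\gq$ and is the whole of $H^1$ at the other primes of $S$. The induction of $\xi$ to $\Q$ is a critical twist of the representation of a CM newform. By \cite[Thm.~14.2]{Ka}, which in the CM case rests on \cite{Ru}, the Bloch--Kato group of a critical twist vanishes if the $L$-value does not. A critical value can vanish only at the centre.
\end{proof}

\begin{lemma}\label{l:generic}
\begin{enumerate}
\item Let $\xi$ be algebraic, with weights $a$ at $\gq$ and $b$ at $\bq$. Suppose that $a=b$, or $a\ge b+2$, or $\xi$ is $\gq$-regular. Then $\xi\epsilon^{-2n}$ is $\gq$-regular for all but finitely many $n\in(p-1)\Z$.
\item The weights of the algebraic Hecke characters of conductor dividing $N(\gn)$ that are not $\gq$-regular form a set of density zero in $\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By openness, it suffices to find one $\gq$-regular twist of $\xi$ by a character of the cyclotomic $\Z_p$-extension. If $a\ge b+2$, twist to weights $(0,b-a)$. A further twist of large finite order ensures the local hypotheses of Lemma \ref{l:kato}.

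If $a=b$, twist to a character of finite order that is ramified at $\gq$. It cuts out an abelian extension $F/K$. A Selmer class gives a homomorphism $G_F\to L$ unramified outside $\bq$. The $\bq$-adic Leopoldt conjecture holds for $F$ \cite{Br}, so such homomorphisms come from $G_K$. As the character is non-trivial, the class is zero.

(2) The twists of a given character by the characters of the $\Z_p^2$-extension form a bidisc. By Lemma \ref{l:kato} it contains a $\gq$-regular point. So the irregular points are zeros of a non-zero analytic function. The characters in question take values in one finite extension of $\Q_p$ and lie on finitely many bidiscs, on which the weight map is a local isomorphism. Hence the irregular weights lie in a compact subset of $\Z_p^2$ of measure zero.
\end{proof}

\section{Bianchi eigenvarieties}

\subsection{Smooth points}

\begin{proposition}\label{p:crit}
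If $x$ is critical, then $\dim T_x\cE\le h^1(\psi_1/\psi_2)\,h^1(\psi_2/\psi_1)$.
\end{proposition}

\begin{proof}
We have $\T=\T_!$. Its maximal ideal is $J=A_{12}A_{21}$, by Theorem \ref{t:galois}(2). By (P2) and Nakayama's lemma, $A_{ij}$ has at most $h^1(\psi_i/\psi_j)$ generators.
\end{proof}

At a half-critical point, $\Theta$ alone cannot exclude interior cohomology supported on the Eisenstein curve $\mathrm{Spec}\,\Lambda_x$. We therefore argue on $U(2,2)$.

\begin{proposition}\label{p:half}
Let $x$ be half-critical, with ordinary prime $\gq$. Let $\psi$ be chosen at $\gq$, and let $\psi'$ be the other character. Suppose $\Sel_\gq(\psi'/\psi)=0$. In degree $2$, suppose also that $\psi'^*/\psi$ is $\gq$-regular. Then $H^2_!=0$.
\end{proposition}

\begin{proof}
Suppose not, and form $\cX$ with this $\gq$ and $\eta=1$. Number the constituents at $\tilde x$ so that $\xi_1=\psi\epsilon^n$. The three ratios $\xi_i/\xi_1$ are
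\[\psi'/\psi,\qquad(\psi^*/\psi)\epsilon^{-2n},\qquad(\psi'^*/\psi)\epsilon^{-2n}.\]
The second has equal weights at $\gq$ and $\bq$. In degree $1$, the weight of the third at $\gq$ exceeds its weight at $\bq$ by $k+\ell+2$. By Lemma \ref{l:generic}(1) we can choose $n$ so that $\Sel_\gq$ vanishes for all three.

By Theorem \ref{t:galois}(3), the classes given by (P2) for $j=1$ lie in $\Sel_\gq$. Hence $A_{i1}=\sum_{m\ne i,1}A_{im}A_{m1}$ for all $i\ne1$. Iterating this relation repeats an index, so $A_{i1}\subset\gm A_{i1}$, where $\gm$ is the maximal ideal. Thus $A_{i1}=0$. By (P1), a character $\Xi$ lifting $\xi_1$ splits off from $\tilde\Theta$ on a neighbourhood of $\tilde x$.

For $z\in Z$ near $\tilde x$, the character $\Xi_z^*$ is then a constituent of $r_z$. At $\tilde x$, the weight of $\Xi^*$ at $\gq$ is $\kappa_i$ for some $i\in\{2,3\}$. By continuity the same is true at $z$. The crystalline eigenvalue of a character has valuation equal to its weight, so $\kappa_i(z)$ is a Frobenius slope of $r_z$. But these slopes are
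\[\kappa_1,\qquad\kappa_2+h_\bq,\qquad\kappa_3-h_\bq,\qquad\kappa_4,\]
with $h_\bq\ne0$. This is impossible when the gaps between the weights exceed $h_\bq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
By Lemma \ref{l:generic}(2), outside a set of weights of density zero the characters $(\psi_1/\psi_2)^{\pm1}$ and $\psi_1^*/\psi_2$ are regular at both primes. At the critical point, \eqref{e:h1} and Proposition \ref{p:crit} give $\dim T_x\cE\le1$, and Theorem \ref{t:exist} gives smoothness. At a half-critical point, Proposition \ref{p:half} and \eqref{e:two} give $H^2_c=0$ and $H^2=\Lambda_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, first part]
Lemma \ref{l:kato} applies to both $\psi_1/\psi_2$ and $\psi_2/\psi_1$. Their weights sum to $k-\ell$ and $\ell-k$, so at least one of the two Selmer groups vanishes. Both vanish if both $L$-values are non-zero. Proposition \ref{p:crit} and \eqref{e:h1} now give the upper bound in (1), and smoothness when $r=0$.

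In (2), suppose $L(\psi'/\psi,0)\ne0$. Then $H^1_f(K,\psi'/\psi)=0$. Proposition \ref{p:half} and \eqref{e:one} give $H^2=0$ and $H^2_c=\Lambda_x$. So $x\notin\cE$, and $\cE_c$ is smooth at $x$.
\end{proof}

\subsection{Singular points}
It remains to treat a vanishing $L$-value. By symmetry we may assume that $\chi=\psi_2/\psi_1$ has $L(\chi,0)=0$. Then $k=\ell+1$ and $r=\dim\Sel_\bp(\chi)$. Let $x$ choose $\psi_1$ at both primes, so that $\gp$ is critical and $\bp$ is ordinary.

Write $t=t_\bp$ and $\cO=\Lambda_x=L[[t]]$. The character $\boldsymbol\chi=\Psi_2/\Psi_1$, with values in $\cO$, converges on a small disc. For large integers $\ell'$ close to $\ell$, the point $t=\ell'-\ell$ gives a half-critical eigensystem $x_{\ell'}$ of weight $(k,\ell')$, and a character $\chi_{\ell'}$.

Let $L_\gp$ be Katz's $p$-adic $L$-function \cite[II.4.14]{dS}. Let $\xi$ have conductor $\gn$ and weights $(-a,j)$, with $a\ge1$ and $j\ge0$. Up to a $p$-adic unit,
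\begin{equation}\label{e:katz}
L_\gp(\xi)=(a-1)!\Big(\frac{2\pi}{\sqrt D}\Big)^{j}\Big(1-\frac{1}{p\,\xi(\gp)}\Big)(1-\xi(\bp))\frac{L(\xi,0)}{\Omega^{a+j}},
\end{equation}
where $\Omega$ is the CM period. Put $d=\mathrm{ord}_tL_\gp(\boldsymbol\chi)$. By \eqref{e:katz} we have $1\le d<\infty$.

\begin{lemma}\label{l:rubin}
The module $\mathcal S=\varinjlim_m\Sel_\bp(\boldsymbol\chi\otimes t^{-m}\cO/\cO)$ has length at most $d$, and $\mathcal S[t]=\Sel_\bp(\chi)$.
\end{lemma}

\begin{proof}
The second claim holds because $\chi|_{G_\bp}\ne1$. Let $\mathfrak X$ be the Galois group of the maximal abelian $p$-extension of $K(\gn p^\infty)$ unramified outside $\gp$. After inverting $p$, its characteristic ideal divides $L_\gp$. This is Rubin's theorem \cite{Ru} (see \cite[Thm.~15.2]{Ka} for a version valid for all $p$), together with the construction of $L_\gp$ from elliptic units \cite{dS}.

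Over the two-variable deformation ring of $\chi$, the Selmer complex lies in degrees $1$ and $2$ and has Euler characteristic zero. So it is given by a square matrix. We have $\chi|_{G_v}\ne1,\epsilon$ for all $v\in S$. By inflation-restriction, the transpose of the matrix therefore presents the completion of $\mathfrak X$ at $\chi$. So its determinant divides $L_\gp$. The length of $\mathcal S$ is the order of this determinant on $\cO$.
\end{proof}

Let $e$ generate the submodule $\cO\subset H^2_c$ in \eqref{e:one}.

\begin{proposition}\label{p:constant}
There is a Hecke-equivariant surjection $\varrho:H^2_c\to\cO$ such that $\varrho(e)$ has order $d$.
\end{proposition}

\begin{proof}
Use the coefficients $\mathcal V=\mathrm{Sym}^k\otimes\cD_{\lambda_\bp}$, which are algebraic at $\gp$. Since $\bp$ is ordinary, their cohomology at $x$ is classical when $t=0$. By \cite[Thm.~1.3]{BP} we obtain an exact sequence of free $\cO$-modules, of ranks $1,2,1$:
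\[0\to H^1(Y,\mathcal V)_x\to\cO u_1\oplus\cO u_2\to H^2_c(Y,\mathcal V)_x\to0 .\]
It spreads out over a small disc. The middle term is the boundary cohomology, and $u_b$ belongs to the character $(\Psi_a\epsilon,\Psi_b)$. We may take $u_1$ to be the image of $e$, because $E_{12}^k\delta_1$ maps to a highest weight vector of $\mathrm{Sym}^k$. The first term is generically spanned by $u_1+cu_2$, for a meromorphic function $c$. We claim that $\mathrm{ord}_t\,c=d$. Then $u_2$ generates the last term, and the proposition follows from \eqref{e:onto}.

Specialize at $\ell'$. By the proof of Proposition \ref{p:bdry}, $u_b$ becomes $f_b\otimes\omega_b$, up to sign and the value of an analytic unit. Here $\omega_b$ is the standard class in the cohomology of the unipotent radical, namely a product of extremal monomials with $dz$ or $d\bar z$. The vector $f_b=\otimes f_{b,v}$ in the induced representation is a normalized new vector away from $p$. At $\gq\mid p$ both $f_{b,\gq}$ have $U_\gq$-eigenvalue $\psi_1(\gq)$. The function $f_{1,\gq}$ is supported on the double coset of $w_0$, and $f_{1,\gq}(w_0)=f_{2,\gq}(1)=1$.

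By Harder's theorem \cite[Thm.~2]{Har} (see also \cite[\S3]{Ber}), $u_1+c(\ell')u_2$ is the constant term of the Eisenstein series of $u_1$. So $c(\ell')$ is the analytically continued product of the local intertwining integrals. They are as follows.
\begin{itemize}
\item At infinity the factor is $\int_{\mathbb C}(1+|z|^2)^{-k-2}|dz\,d\bar z|=2\pi/(k+1)$, up to a root of unity.
\item At $v\nmid p\gn$ it is $L_v(\chi_{\ell'},0)/L_v(\chi_{\ell'},1)$.
\item At $\gq\mid p$ it is $\int f_{1,\gq}(w_0u)\,du=1$.
\item At $v\mid\gn$ it is a rational function of the parameter of the unramified twist $\chi_{\ell'}/\chi$. This function is regular and non-zero at the trivial twist, because $\chi$ is ramified at $v$.
\end{itemize}
The Euler factors at $p$ have bounded valuation. Therefore, as large $\ell'$ tend $p$-adically to $\ell$,
\[v_p(c(\ell'))=v_p\Big(\frac{2\pi L(\chi_{\ell'},0)}{L(\chi_{\ell'},1)}\Big)+O(1)=v_p\Big(\frac{L_\gp(\chi_{\ell'})}{L_\gp(\chi_{\ell'}\epsilon)}\Big)+O(1).\]
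The second equality is \eqref{e:katz}, for $(a,j)=(k+1,\ell'+1)$ and $(k+2,\ell')$. The same formula shows that $L_\gp(\chi\epsilon)\ne0$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, second part]
\emph{Step 1: the congruence ideal.} By the first part, $x_{\ell'}\notin\cE$ for large $\ell'$. So the support of $H^2$ does not contain the Eisenstein curve. Since $H^2$ is Cohen--Macaulay, $H^2[J]=0$ and $\mathrm{Hom}_{\T_c}(H^2,\cO)=0$. By \eqref{e:one},
\[H^2_c[J]=\cO e\qquad\text{and}\qquad\T_c\hookrightarrow\cO\times\T .\]
In particular the ideal $J$ of $\T_c$ maps isomorphically onto the ideal $J$ of $\T=\T_!$. Let $\mathfrak c\subset\cO$ be the image of $\mathrm{Ann}_{\T_c}(J)$. It is non-zero, by the statement on supports. Applying $\varrho$ to $\mathrm{Ann}(J)H^2_c\subset\cO e$ gives $\mathfrak c\subset(t^d)$. Also $H^2\neq0$, since $\varrho(e)$ is not a unit. So $x\in\cE$.

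\emph{Step 2: the cotangent module.} By Theorem \ref{t:galois}, $J=A_{12}A_{21}$. By Lemma \ref{l:kato} and \eqref{e:h1} we have $h^1(\chi^{-1})\le1$, so $A_{12}$ has a single generator $\beta$. Then
\[g\mapsto\Psi_1(g)^{-1}\beta\,e_2ge_1\]
is a cocycle with values in $(J/J^2)\otimes\boldsymbol\chi$, and its values generate $J/J^2$. It vanishes on $G_\bp$ by Theorem \ref{t:galois}(3). A coboundary vanishing at $\sigma_0$ is zero. So the Matlis dual of $J/J^2$ embeds in $\mathcal S$, and
\begin{equation}\label{e:chain}
\len(J/J^2)\le\len\mathcal S\le d\le\len(\cO/\mathfrak c).
\end{equation}

Choose $\nu\in L$ such that $s=t+\nu t_\gp$ is a non-zero-divisor on $H^2_c$ and $H^2$. Then $\T_c$ is a finite flat augmented algebra over $L[[s]]\cong\cO$. For such an algebra, the Wiles--Lenstra criterion \cite[Criterion I]{dSRS} says that $\len(J/J^2)\ge\len(\cO/\mathfrak c)$, with equality if and only if it is a complete intersection. So equality holds throughout \eqref{e:chain}, $\T_c$ is a complete intersection, and $J/J^2$ is dual to $\mathcal S$. It follows that
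\[\dim T_x\cE_c=1+\dim(J/\gm J)=1+\dim\mathcal S[t]=1+r .\]
Since $\len\mathcal S=d\ge1$, we have $r\ge1$, and $x$ is singular. This completes (2).

\emph{Step 3: $\T_c$ is a direct summand of $H^2_c$.} Choose $m\in H^2_c$ with $\varrho(m)=1$, and a generator $\gamma$ of $\mathrm{Ann}(J)$. As $\mathfrak c=(t^d)$, the element $\gamma m$ generates $\cO e$. It is non-zero modulo $s$, because $s$ is injective on $H^2$. Now $\gamma$ is killed by $\gm=(J,s)$ in the Gorenstein ring $\T_c/s$, so it generates the socle. Hence the map $\T_c\to H^2_c$, $1\mapsto m$, is injective modulo $s$. It is therefore injective, with maximal Cohen--Macaulay or zero cokernel. It splits because $\T_c$ is Gorenstein. In particular $\T_c/t$ acts faithfully on $H^2_c/t$.

\emph{Step 4: the critical point.} Let $x'$ be the critical $p$-stabilization. It differs from $x$ only at $\bp$. Put $Q=H^2_c(Y,\cD_{\lambda_\gp}\otimes\mathrm{Sym}^\ell)$. As $x$ is ordinary at $\bp$, we have $Q_x=H^2_c/t$.

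The Iwahori--Hecke algebra at $\bp$ acts on $Q$ and commutes with the other operators. Put $U=U_\bp$ and $U'=pT_{\bp,\bp}U^{-1}$. Bernstein's intertwining element interchanges $U$ and $U'$, and its square is a unit multiple of $(U-pU')(U'-pU)$. This is invertible at $x$ and $x'$, since $|\chi(\bp)|=p^{-1/2}$. So it identifies $Q_x$ with $Q_{x'}$, together with the Hecke algebras acting on them.

By \eqref{e:onto} and Step 3, the completed local ring of $\cE_c$ at $x'$ therefore surjects onto $\T_c/t$. The latter has tangent space of dimension at least $r$. This is the lower bound in (1).
\end{proof}

\end{document}
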